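\documentclass[aps, floatfix]{revtex4}
\usepackage{amsmath, amsfonts, amssymb, times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{All meromorphic solutions of the Burgers-Fisher equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine every solution of the Burgers-Fisher equation that is meromorphic in the space variable, for arbitrary smooth, real, nonvanishing time-dependent coefficients. No travelling wave form, ansatz or growth bound is assumed, and time remains real. The solutions form four explicit families, one of which occurs only for nonconstant coefficients. This gives a necessary and sufficient condition for the existence of nontrivial meromorphic solutions, and the complete list of Exp-function solutions of every degree.
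\end{abstract}

\maketitle

\section{Introduction}

Exact solutions of nonlinear evolution equations are usually found by substituting a trial function, as in the tanh method, the Jacobi elliptic function method and the Exp-function method \cite{HW}. Such a calculation cannot tell what lies outside the trial class, and it often returns one solution in several forms \cite{KL}.\par

Eremenko \cite{Er} showed that complex analysis can give complete lists, by finding all meromorphic travelling waves of the Kuramoto-Sivashinsky equation. His approach has been developed in \cite{CN, DK, NW, CNW}. These results concern autonomous ordinary differential equations, so they require constant coefficients and a travelling wave reduction.\par

Here we obtain a complete list for a partial differential equation itself, namely the Burgers-Fisher equation with variable coefficients
\begin{equation}\label{BF}
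u_t-u_{xx}+\alpha(t)uu_x=\beta(t)u(1-u).
\end{equation}
Throughout, $\alpha$ and $\beta$ are real $C^\infty$ functions without zeros on an open interval $I$, and $\theta=\int\beta\,dt$.\par

When $\alpha$ and $\beta$ are constant, Eq.~(\ref{BF}) is also called the Murray equation. It has a well-known tanh kink (see \cite{LGX}), and Cherniha and Serov \cite{SC, CS} found exponential solutions that are not travelling waves. Profiles built from Bessel functions of an exponential appear in the classification of factorizable ordinary differential equations by Ng and Wu \cite{NW}. When $\alpha=0$, particular solutions with variable coefficients have been obtained by transformations to constant-coefficient equations \cite{PST, Va}. For Eq.~(\ref{BF}) itself, Chen, Li, Chen and Wang \cite{CLCW} reported six families of travelling waves, using a trial function of degree two in one exponential.\par

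We find all solutions of Eq.~(\ref{BF}) that are meromorphic in $x$ (Theorem~\ref{main}). In particular, such a solution with $u_x\not\equiv0$ exists if and only if
\begin{equation}\label{crit}
\beta/\alpha\ \text{ is constant}\qquad\text{or}\qquad
\alpha=A_+e^{\theta}+A_0+A_-e^{-\theta}\ \text{ with constants }A_\pm,A_0.
\end{equation}
Three of the four families are variable-coefficient forms of the solutions recalled above. The fourth family and the completeness of the list are, to our knowledge, new. The latter appears to be new even for constant coefficients.

\section{The method of growth exponents}

By a \emph{family} on an interval $J$ we mean a continuous function on $\mathbb C\times J$ that is entire in its first variable. A \emph{meromorphic solution} of Eq.~(\ref{BF}) is a quotient $u=F/G$ such that $F,G,F_t,G_t$ are families on $I$, $G(\cdot,t)\not\equiv0$ for each $t$, and the equation holds wherever $G\ne0$. This includes all quotients of finite sums $\sum a_j(t)x^{n_j}e^{k_j(t)x}$ with complex $C^1$ functions $a_j,k_j$. It also includes trial functions made of elliptic functions, and functions of infinite order.\par

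The main difficulty is that $t$ is real, so Cauchy's estimates give no control of $u_t$ in terms of $u$. We first describe a class of functions in which such control is available, and then a tool for proving that a solution belongs to it.\par

Let $\mathcal A$ be the ring of entire functions that satisfy, for some $C$,
\begin{equation}\label{A}
|F(y)|\le C\exp\left(C|\re y|+C|y|^{4/5}\right).
\end{equation}
It is closed under differentiation. Define the growth exponents
\[
\sigma_\pm(F)=\limsup_{r\to+\infty}r^{-1}\log|F(\pm r)|,\qquad \sigma_\pm(0)=-\infty .
\]
We use three classical facts \cite{Boas}.
\begin{enumerate}
\item[(P1)] If $F$ has exponential type, $|F(y)|\le C\exp(C|y|^{4/5})$ on the imaginary axis, and $\sigma_\pm(F)\le b$, then
\[
|F(y)|\le C\exp\left(b|\re y|+4C|y|^{4/5}\right)\qquad(\pm\re y\ge0).
\]
This is the Phragm\'en-Lindel\"of principle for $F(\pm y)\exp(-b'y-4Cy^{4/5})$ with $b'>b$, applied in two quadrants and then in the right half-plane.
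\item[(P2)] If $0\ne F\in\mathcal A$, then $\sigma_\pm(F)$ is finite, and $r^{-1}\log|F(\pm re^{i\varphi})|\to\sigma_\pm(F)\cos\varphi$ for almost all $|\varphi|<\pi/2$ (the Ahlfors-Heins theorem). Hence $\sigma_\pm(FG)=\sigma_\pm(F)+\sigma_\pm(G)$.
\item[(P3)] If $F\in\mathcal A$ and $\sigma_+(F)+\sigma_-(F)<0$, then $F=0$. Indeed, for $F\neq0$ this sum is a width of the indicator diagram.
\end{enumerate}
By (P2), each exponent $\sigma=\sigma_\pm$ extends to quotients through $\sigma(F/G)=\sigma(F)-\sigma(G)$. For such quotients,
\begin{equation}\label{rules}
\sigma(fg)=\sigma(f)+\sigma(g),\qquad \sigma(f+g)\le\max\{\sigma(f),\sigma(g)\},\qquad \sigma(f_y)\le\sigma(f).
\end{equation}
The second relation is an equality when $\sigma(f)\ne\sigma(g)$. The third follows from (P1) and Cauchy's estimate.\par

A family $F$ on a compact interval is called \emph{tame} if $F_t$ is a family and both satisfy Eq.~(\ref{A}) with $C$ independent of $t$. A statement holds for \emph{generic} $t$ if it holds outside a countable union of nowhere dense sets. Generic times are dense by Baire's theorem.

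\begin{lemma}\label{time}
If $F$ is tame, the set $S_b=\{t:\sigma(F(\cdot,t))\le b\}$ is closed for every real $b$. If $f$ is a quotient of tame families whose denominator is nonzero for each $t$, then $\sigma(f_t)\le\sigma(f)$ for generic $t$.
\end{lemma}
\pf The bound in (P1) is uniform on $S_b$, so $S_b$ is closed. Remove the boundaries of the sets $S_b$ with $b$ rational. If a remaining time $t$ lies in such a set, so do all nearby times. The difference quotients of $F$ at $t$ then have exponent at most $b$, and they obey the bound (\ref{A}) for $F_t$. Applying (P1) to them and passing to the limit gives $\sigma(F_t)\le b$. Thus $\sigma(F_t)\le\sigma(F)$. The quotient rule and Eq.~(\ref{rules}) give the result for $f$.\epf

Now let $F\not\equiv0$ be any family on a compact interval $J$ of length at most one. Let $d(t)$ be the distance from $t$ to the endpoints of $J$, and put
\begin{equation}\label{U}
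U(y)=\log\max_{t\in J}d(t)^4|F(y,t)|,\qquad V(s)=\max_{|y|=e^s}U(y).
\end{equation}
By the three circles theorem $V$ is convex. We write $\nu(s)$ for its right derivative. The next lemma adapts Wiman-Valiron theory in the form due to Macintyre \cite{Mac} and to Bergweiler, Rippon and Stallard \cite{BRS}. The weight $d(t)$ is a standard device in blow-up arguments (compare \cite{PQS}).

\begin{lemma}\label{WV}
Suppose that $F$ is not a polynomial in $y$ of degree bounded on $J$. Then $V(s)/s\to\infty$. For $s>0$ outside a set of finite measure we have $\nu=\nu(s)\le V(s)^2$, and any maximum point $y_s$ of $U$ on $|y|=e^s$ satisfies
\[
U(y_s+\xi)\le U(y_s)+\re(\nu\xi/y_s)+4\qquad\text{for }|\xi|\le\tfrac18e^s\nu^{-2/3}.
\]
\end{lemma}
\pf Convexity and Liouville's theorem give $V(s)/s\to\infty$ and $\nu\to\infty$. The set where $\nu>V^2$ has finite measure because $\int^\infty V'V^{-2}ds<\infty$. Let $s_j=\inf\{s\ge0:\nu(s)\ge j^3\}$, and also remove the intervals $|s-s_j|\le j^{-2}$, $j\geq1$.

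Take a large remaining $s$, with $j^3\le\nu(s)<(j+1)^3$. The same bounds hold for $\nu(s+\tau)$ when $|\tau|\le(j+1)^{-2}$, so $V(s+\tau)\le V(s)+\nu\tau+3$ for these $\tau$. Put $z=\xi/y_s$ and $\tau=\log|1+z|$. Then $|\tau|\le2|z|\le(j+1)^{-2}$ and $\nu\tau\le\nu\re z+\nu|z|^2/2\le\nu\re z+1$.\epf

\section{Application to the Burgers-Fisher equation}

Let a prime on a function of time denote $d/dt$, and a dot $d/d\theta=\beta^{-1}d/dt$. Define
\begin{equation}\label{inv}
\kappa=-\frac{\beta}{\alpha},\qquad m=\frac{\alpha+\dot\alpha}{4},\qquad
\gamma=m^2+\frac{m'}{2\kappa}=\frac{\alpha^2+\dot\alpha^2-2\alpha\ddot\alpha}{16}.
\end{equation}
Since $\beta+\alpha'/\alpha=-4\kappa m$, the function $v=-\alpha u/2$ satisfies $v_t=v_{xx}+2vv_x-2\kappa v^2-4\kappa mv$. The transformation
\begin{equation}\label{tr}
u=\frac{2}{\alpha}\left[m-w(y,t)\right],\qquad y=x-2\int(m-\kappa)\,dt,
\end{equation}
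therefore turns Eq.~(\ref{BF}) into
\begin{equation}\label{W}
w_t=H,\qquad\text{where}\qquad Q=w_y+w^2,\qquad H=Q_y-2\kappa(Q-\gamma).
\end{equation}
The reflection $(x,\alpha)\to(-x,-\alpha)$ changes the signs of $\kappa,m,y,w$ and preserves $\gamma$. It also preserves the list of solutions below, so in the proofs we assume $\kappa>0$.\par

Fix a meromorphic solution. We begin with its poles, using the Laurent expansion of the Painlev\'e test \cite{WTC}.

\begin{lemma}\label{poles}
The function $Q$ and all its derivatives are families on $I$, and for all $t,t_*\in I$,
\begin{equation}\label{f}
f:=w(\cdot,t)-w(\cdot,t_*)=\int_{t_*}^tH(\cdot,t')\,dt'.
\end{equation}
The poles of $w$ do not move. At each pole $y_0$ we have $w=(y-y_0)^{-1}+O(y-y_0)$ and $H=0$.
\end{lemma}
\pf Write $w=F/G$. Take a disc $D$ and a time interval such that $G\ne0$ on $\partial D$. The number of distinct zeros of $G$ in $D$ is bounded and lower semicontinuous in $t$, so it is locally constant on a dense open set. There the multiplicities are locally constant by Rouch\'e's theorem. Each zero $\psi(t)$ is then a simple zero of a $y$-derivative of $G$, so $\psi$ and the Laurent coefficients of $w$ at $\psi$ are $C^1$. On a smaller dense open set the order $n$ of each pole is locally constant.

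Put $z=y-\psi(t)$. If $n\ge2$, the pole of $2ww_y$ in Eq.~(\ref{W}) cannot cancel. Thus $n=1$, and the terms in $z^{-3}$ give $w=z^{-1}+w_0(t)+O(z)$. It follows that
\[
Q=2w_0z^{-1}+O(1),\qquad H=-2w_0z^{-2}-4\kappa w_0z^{-1}+O(1),\qquad w_t=\psi'z^{-2}+O(1).
\]
Hence $w_0=0$. For a dense set of times, $Q$ therefore equals its Cauchy integral over $\partial D$, and by continuity this holds at all times in the interval. So $Q$ and $H$ are families.

Eq.~(\ref{f}) holds for $t$ near $t_*$ and $y$ in a small disc where $G\ne0$. The identity theorem extends it to all $y$, and a finite chain of intervals extends it to all $t$. As $f$ is entire, the poles are fixed. Their form at every time follows because $Q$ is entire. Away from the poles, Eqs.~(\ref{W}) and (\ref{f}) give smoothness in $t$ by induction, and Cauchy's formula extends the smoothness of $Q$ across them. Finally,
\begin{equation}\label{Qt}
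Q_t=H_y+2wH,
\end{equation}
so $H$ vanishes at each pole.\epf

We can now eliminate $w$. Let a star denote the value at time $t_*$, and put $P=Q-Q_*-f_y$. Then $P=fS$ with $S=w+w_*$, while $Q+Q_*=S_y+(S^2+f^2)/2$. This gives an identity between entire functions,
\begin{equation}\label{key}
2f^2(Q+Q_*)=f^4+P^2+2(fP_y-f_yP).
\end{equation}
Balancing exponentials in Eq.~(\ref{key}) shows that where $Q$ is large and resembles $e^{ky}$, the rate $k$ is close to $0$ or to $2\kappa$. To make this precise, define $U$ and $V$ by Eq.~(\ref{U}) with $F=Q$ and $J\subset I$, and put $\Sigma=\{0\}\cup\{2\kappa(t):t\in J\}$.

\begin{lemma}\label{local}
Let $y_n,k_n\in\mathbb C$ and $\rho_n>0$. Suppose that $U(y_n)\to\infty$, that $\log^+\rho_n+\log^+|k_n|=o(U(y_n))$, and that
\begin{equation}\label{touch}
U(y_n+\xi)\le U(y_n)+\re(k_n\xi)+4\qquad\text{for }|\xi|\le\rho_n.
\end{equation}
Then $\rho_n\dist(k_n,\Sigma)$ is bounded.
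\end{lemma}
\pf Suppose that it tends to infinity along a subsequence, and drop the index from $k_n$ and $\rho_n$. Let $t_*$ attain the maximum that defines $U(y_n)$, and set
\[
M=|Q(y_n,t_*)|,\qquad \omega=k-2\kappa(t_*),\qquad \tau=|\omega|^{-1}M^{-1/2}.
\]
Then $M\ge e^{U(y_n)}$, $d(t_*)\ge M^{-1/4}$ and $\rho,|k|\le M^{o(1)}$. Both $\rho|k|$ and $\rho|\omega|$ tend to infinity, so $|\omega|\ge M^{-o(1)}$. Hence $\tau=o(d(t_*))$ and $\tau=o(|\omega|)$. All estimates below are uniform for $t_*\le t\le t_*+\tau$.

By Eq.~(\ref{touch}), $Q(y_n+\xi,t)=Me^{k\xi}a(\xi,t)$ with $a=O(1)$ for $|\xi|\le\rho$. Put $c(t)=a(0,t)$, so that $|c_*|=1$. On the disc $|k\xi|\le2$, Cauchy's estimate gives $a_\xi=O(1/\rho)=o(|\omega|)$ and $a=c(t)+o(1)$. Also $\kappa(t)-\kappa(t_*)=o(|\omega|)$. On this disc we therefore have
\[
H=M\omega\left[ce^{k\xi}+o(1)\right],\qquad f=\sqrt M\left[\eta e^{k\xi}+o(1)\right],\qquad
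\eta(t):=\omega\sqrt M\int_{t_*}^tc\,dt'=O(1).
\]
For $|k\xi|\le1$, Cauchy's estimates give $f_y=O(|k|\sqrt M)=o(M)$ and $P_y=O(|k|M)$. Dividing Eq.~(\ref{key}) by $M^2$ yields
\[
2\eta^2(c+c_*)e^{3k\xi}=\eta^4e^{4k\xi}+(c-c_*)^2e^{2k\xi}+o(1)\qquad(|k\xi|\le1).
\]
The functions $e^{2z},e^{3z},e^{4z}$ are linearly independent on $|z|\le1$. Thus $\eta=o(1)$ and $c-c_*=o(1)$. But the second relation implies $|\eta(t_*+\tau)|=1+o(1)$, which contradicts the first.\epf

\begin{lemma}\label{growth}
(a) If $Q_y\not\equiv0$ on $\mathbb C\times J$, then $e^{-s}V(s)$ lies between two positive constants for large $s$.\\
(b) Consider a polynomial in $w$ and its derivatives whose coefficients are smooth functions of $t$. If it is entire in $y$ for each $t$, then it is tame on every compact subinterval of $I$.
\end{lemma}
\pf (a) Suppose first that $Q$ is a polynomial in $y$, with largest degree $n\ge1$ attained at time $t_*$. Then $H(\cdot,t_*)$ has degree $n$, and so has $f$ for $t\ne t_*$ close to $t_*$. In Eq.~(\ref{key}), $f^4$ has degree $4n$ and the other terms have degree at most $3n$, which is impossible.

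Lemma~\ref{WV} therefore applies. For nonexceptional $s\to\infty$ it supplies the hypotheses of Lemma~\ref{local}, with $k=\nu/y_s$ and $\rho=e^s\nu^{-2/3}/8$. Since $\rho|k|\to\infty$, we get $\dist(k,\Sigma)=o(|k|)$. So $|k|=e^{-s}\nu(s)$ lies between two positive constants. This extends to all large $s$ because $\nu$ is monotone and the exceptional set has finite measure. Integration proves (a).

(b) We first prove Eq.~(\ref{A}) for $Q$. We may assume $Q_y\not\equiv0$ on $\mathbb C\times J$, so that $U(y)\le C(1+|y|)$ by (a). For $R\ge1$ put
\[
\Phi_R(y)=R^{-4/5}(\re y)^2+R^{-6/5}(\im y)^2,\qquad N_R=\max_{y\in\mathbb C}\,(U-\Phi_R),
\]
and let $y_R$ be a maximum point. Suppose that $N_R/R^{4/5}\to+\infty$ along a sequence $R\to\infty$. Then Eq.~(\ref{touch}) holds at $y_R$ with
\[
k=2R^{-4/5}\re y_R-2iR^{-6/5}\im y_R,\qquad \rho=R^{2/5}.
\]
Moreover $U(y_R)\ge N_R$ and $|k|^2\le4\Phi_R(y_R)\le4U(y_R)$, so Lemma~\ref{local} applies. As $\Sigma$ is real, it gives $\im k=O(R^{-2/5})$, that is, $\im y_R=O(R^{4/5})$. Hence
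\[
N_R\le C(1+|\re y_R|+|\im y_R|)-R^{-4/5}(\re y_R)^2\le C'R^{4/5},
\]
a contradiction. Thus $U(\pm iR)\le N_R+R^{4/5}\le C''R^{4/5}$. By (P1), $Q$ satisfies Eq.~(\ref{A}) locally uniformly in the interior of $J$. Since $J$ is arbitrary, $Q$ and its $y$-derivatives do so locally uniformly in $I$.

Now take a polynomial as in (b). By $w_y=Q-w^2$ and Eqs.~(\ref{W}) and (\ref{Qt}), it is a polynomial in $w,Q,Q_y,Q_{yy},\dots$. Its $t$-derivative is of the same kind and is also entire. Fix $t$ and $y_0$, and let $\Lambda^2=1+\max_{|y-y_0|\le1}|Q|$ with $\Lambda>0$. By the maximum principle, it suffices to show that $|w|\le12\Lambda$ either at $y_0$ or on the circle $|y-y_0|=1/(4\Lambda)$.

If the bound fails at $y_0$, then $z=\Lambda/w$ satisfies $|z(y_0)|<1/10$ and $z_y=\Lambda(1-Qz^2/\Lambda^2)$. Along each radius, $|z_y-\Lambda|\le\Lambda/4$ as long as $|z|\le1/2$. This condition persists up to the circle, because $1/10+5/16<1/2$. On the circle we obtain $|z|\ge3/16-1/10>1/12$.\epf

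The exponents $\sigma_\pm$ can now be balanced in the equation, in the manner of Clunie's lemma \cite{Cl}. Write $E=e^{\kappa y}$ and $\zeta=e^{\kappa(y-y_0)}$, where $y_0$ is a complex constant.

\begin{lemma}\label{form}
Suppose that on a compact interval $J\subset I$ either
(i) $w$ has no poles and $w_y(\cdot,t)\not\equiv0$ for each $t$, or
(ii) $w$ has poles and $H(\cdot,t)\not\equiv0$ for each $t$.
Then on some subinterval $\kappa$ is constant, and respectively $w_{yy}=\kappa w_y$ or
\begin{equation}\label{new}
w=p(t)(\zeta-1)+\frac\kappa2\,\frac{\zeta+1}{\zeta-1}.
\end{equation}
\end{lemma}
\pf We may take $J$ of length at most one. In both cases $Q_y\not\equiv0$. In (i) this is because entire solutions of $w_y+w^2=\mathrm{const}$ are constant. In (ii), $H$ would otherwise be independent of $y$ and vanish at a pole.

In (i), $w$ is tame. In (ii), $w=(Q_t-H_y)/(2H)$ is a quotient of tame families. So Eq.~(\ref{rules}) and Lemma~\ref{time} apply to all expressions below. From $Q=w_y+w^2$ we see that $\sigma(Q)>0$ if and only if $\sigma(w)>0$, and that then $\sigma(Q)=2\sigma(w)$.

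Since $\kappa>0$, the formula
\[
Q(-r)=e^{-2\kappa r}Q(0)-\int_0^re^{-2\kappa(r-r')}\left[H(-r')-2\kappa\gamma\right]dr'
\]
gives $\sigma_-(Q)\le\max\{\sigma_-(H),0\}$. For generic $t$ we have $\sigma_-(H)=\sigma_-(w_t)\le\sigma_-(w)$, which excludes $\sigma_-(w)>0$. By the closedness in Lemma~\ref{time}, $\sigma_-(Q)\le0$ and $\sigma_-(w)\le0$ for every $t\in J$. If also $\sigma_+(Q)\le0$ throughout $J$, then (P1) would give $V(s)=O(e^{4s/5})$, contrary to Lemma~\ref{growth}(a). We may therefore shrink $J$ so that $\sigma_+(Q)>0$ and $\sigma_+(w)>0$ throughout.

Put $L=\partial_y-\kappa$, $h=Lw$ and $Z=2h_y-\kappa'$. Eq.~(\ref{W}) and the relation $h_t=LH-\kappa'w$ give
\begin{eqnarray}
2wh&=&w_t-Lh+\kappa^2w-2\kappa\gamma,\label{b1}\\
wZ&=&h_t-L^2h+\kappa^2h-2h^2+2\kappa^2\gamma.\label{b2}
\end{eqnarray}
For generic $t$, Eq.~(\ref{b1}) yields $\sigma_+(h)\le0$. Then Eq.~(\ref{b2}) and $\sigma_-(w)\le0$ yield
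\begin{equation}\label{Z}
\sigma_+(Z)<0,\qquad\sigma_-(Z)\le0.
\end{equation}

In case (i), $Z$ is tame, so $Z\equiv0$ by (P3) and continuity in $t$. Thus $w=p(t)E+q(t)-\kappa'y/(2\kappa)$ with smooth $p,q$. The coefficient of $y^2$ in Eq.~(\ref{W}) forces $\kappa'=0$, as required.

In case (ii), differentiation gives
\begin{equation}\label{Zt}
Z_t=2LH_y-2\kappa'w_y-\kappa'',\qquad \partial_y(LZ_t+\kappa'Z)=2L^2H_{yy}.
\end{equation}
The tame family $L^2H_{yy}$ thus satisfies the inequalities (\ref{Z}) for generic $t$, and so it vanishes. Solving for $H$ and $Q$, we find
\[
H=H_1E+H_0,\qquad Q=Q_2E^2+Q_1E+Q_0.
\]
Here $Q_2$ is independent of $y$, the other coefficients are polynomials in $y$ of degree at most one, and all are smooth in $t$.

It follows that at each time $w=(Q_t-H_y)/(2H)$ is a rational function of $E$ over the field $\mathbb C(y)$, with denominator of degree at most one. In particular $\sigma_+(w)$ is a positive integer multiple of $\kappa$. Since $2\sigma_+(w)=\sigma_+(Q)\le2\kappa$, division gives
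\[
w=pE+q+z,\qquad z=\frac{r_1}{E-r_0},\qquad p,q,r_0,r_1\in\mathbb C(y),\quad p\ne0.
\]
As $E$ is transcendental over $\mathbb C(y)$, we may compare the coefficients of $E^2$ and $E$ in the expansion of $w_y+w^2=Q$ at $E=\infty$. They give $p^2=Q_2$ and $\kappa p+2pq=Q_1$. So $p$ is independent of $y$ and $q$ is a polynomial. Since $w$ has poles, $z\ne0$. Hence $\sigma_+(z)=-\kappa$, while $\sigma_-(z)=\sigma_-(w-pE-q)\le0$.

By Eq.~(\ref{f}), the difference of the functions $z$ at two times belongs to $\mathcal A$. It vanishes by (P3). Therefore $z$ and $\kappa=-\sigma_+(z)$ are independent of $t$. Now $Z_t=2LH_y$ is tame, and it vanishes by Eq.~(\ref{Z}), Lemma~\ref{time} and (P3). So all $H_j,Q_j$ are independent of $y$, and so are $q,r_0,r_1$. The poles of $w$ are the points where $E=r_0=e^{\kappa y_0}$. Their Laurent form in Lemma~\ref{poles} determines $q$ and $r_1$, and gives Eq.~(\ref{new}) after rescaling $p$.\epf

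We arrive at the complete list. In it, $c_0,c_1,c_2,y_0$ and $\lambda$ are complex constants.

\begin{theorem}\label{main}
With the notation of Eqs.~(\ref{inv}) and (\ref{tr}), the meromorphic solutions of Eq.~(\ref{BF}) on $I$ are exactly the following.\par
\textbf{Case 1.} Either $\kappa$ is constant or $c_1=0$, and
\begin{equation}\label{case1}
u=\frac{c_0+c_1\exp(\kappa x+\kappa^2t)}{c_0+c_2\exp(-\theta)},
\end{equation}
where the denominator has no zero on $I$.\par
\textbf{Case 2.} $\gamma=\lambda^2$ is constant, and
\begin{equation}\label{case2}
u=\frac2\alpha\left[m-\lambda\coth\lambda(y-y_0)\right],
\end{equation}
where the last term means $1/(y-y_0)$ if $\lambda=0$.\par
\textbf{Case 3.} $\kappa$ and $\gamma=\kappa^2\mu^2$ are constant, and
\begin{equation}\label{case3}
u=\frac2\alpha\left[m-\partial_y\log\bigl(c_1I_\mu(\zeta)+c_2K_\mu(\zeta)\bigr)\right],\qquad(c_1,c_2)\ne(0,0),
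\end{equation}
where the modified Bessel functions of $\zeta=e^{\kappa(y-y_0)}$ are continued as entire functions of $y$.\par
\textbf{Case 4.} $\kappa$ is constant, $\gamma=\kappa^2/4+2\kappa^2/(1+T)$ with $T=ce^{2\kappa^2t}\neq-1$ on $I$ for some real $c\ne0$, and
\begin{equation}\label{case4}
u=\frac2\alpha\left[m-\frac{\kappa(\zeta-1)}{1+T}-\frac\kappa2\,\frac{\zeta+1}{\zeta-1}\right].
\end{equation}
\end{theorem}

\pf Suppose first that $w$ has no poles. If $u_x\equiv0$, then $u$ solves the logistic equation, which is Case 1 with $c_1=0$. Otherwise let $I'$ be a component of the open set $\{t:w_y(\cdot,t)\not\equiv0\}$. By Lemma~\ref{form}, $\kappa'=0$ and $w_{yy}=\kappa w_y$ on a dense subset of $I'$, hence on $I'$. So $u=\ell(t)+b(t)e^{\kappa x}$ there, and Eq.~(\ref{BF}) is equivalent to
\[
\ell'=\beta\ell(1-\ell),\qquad b'=\left[\kappa^2+\beta(1-\ell)\right]b.
\]
The function $\ell=u-u_x/\kappa$ stays bounded at any endpoint of $I'$ in $I$, so $b$ cannot tend to zero there. Thus $I'=I$, and integration gives Case 1.

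Next suppose that $w$ has poles and $H\equiv0$. Then $w$ and $Q$ do not depend on $t$, and $Q_y=2\kappa(Q-\gamma)$. If $Q$ is constant, then $w_y+w^2=\gamma$, which gives Case 2. Otherwise $2\kappa=Q_{yy}/Q_y$ and $\gamma$ are constant, and $Q=\gamma+\kappa^2\zeta^2$ for some $y_0$. The substitution $w=\phi_y/\phi$ gives $\phi_{yy}=\kappa^2(\zeta^2+\mu^2)\phi$. This is the modified Bessel equation in $\zeta$, and we have Case 3.

Finally suppose that $w$ has poles, and let $I'$ be a component of the nonempty open set $\{t:H(\cdot,t)\not\equiv0\}$. By Lemma~\ref{form} and continuity, $\kappa$ is constant on $I'$. The fixed poles determine $\zeta$, so Eq.~(\ref{new}) holds on all of $I'$. For this $w$,
\[
Q=p^2\zeta^2+2p(\kappa-p)\zeta+\left(p+\tfrac\kappa2\right)^2,\qquad
H=2\kappa p(p-\kappa)\zeta-2\kappa\left[\left(p+\tfrac\kappa2\right)^2-\gamma\right].
\]
Since $w_t=p'(\zeta-1)$, Eq.~(\ref{W}) is equivalent to
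\[
p'=2\kappa p(p-\kappa),\qquad\gamma=\kappa^2/4+2\kappa p.
\]
The function $p$ is real and nonconstant, so $p=\kappa/(1+T)$. It cannot reach an equilibrium in finite time, so $H$ cannot vanish identically at an endpoint of $I'$ in $I$. Thus $I'=I$, and we have Case 4.

Conversely, the same computations show that each listed function is a solution.\epf

\begin{corollary}
Eq.~(\ref{BF}) has a meromorphic solution with $u_x\not\equiv0$ if and only if condition (\ref{crit}) holds.
\end{corollary}
\pf By Theorem~\ref{main}, such a solution exists exactly when $\kappa$ or $\gamma$ is constant. From Eq.~(\ref{inv}), $8\dot\gamma=\alpha(\dot\alpha-\dddot\alpha)$. So $\gamma$ is constant exactly when $\alpha=A_+e^\theta+A_0+A_-e^{-\theta}$, and then $16\gamma=A_0^2-4A_+A_-$.\epf

\section{Some discussions about the solutions}

\begin{enumerate}
\item[(1)] Consider the solutions $u_1,\dots,u_6$ of \cite{CLCW}. After common factors are cancelled, $u_1$ and $u_5$ are Eq.~(\ref{case1}) with $c_0=0$ and $c_2=0$ respectively. The nonconstant members of $u_2,u_3,u_4$ all reduce to $1/(1+Ce^{\alpha y/2})$, which is Case 2 with constant $\alpha$.

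The family $u_6$ is incorrect as printed. For $b_{-1}\ne0$, its member
\[
u_{61}=\frac{e^{\xi}}{e^{\xi}-\sqrt{2b_{-1}}+b_{-1}e^{-\xi}},\qquad \xi=kx+7k^2t,
\]
has poles with the two different residues $(1\pm i)/(2k)$. Every residue of a solution equals $-2/\alpha$.

\item[(2)] If we take $\alpha=A_+e^\theta+A_0+A_-e^{-\theta}$ with $16\lambda^2=A_0^2-4A_+A_->0$, and $y_0=i\pi/(2\lambda)$ in Eq.~(\ref{case2}), we have
\begin{equation}
u=\frac{2A_+e^\theta+A_0-4\lambda\tanh\lambda y}{2\alpha},\qquad
y=x-\int\left(A_+e^\theta+\frac{A_0}2+\frac{2\beta}{\alpha}\right)dt.
\end{equation}
For arbitrary $\beta(t)$ this is a smooth real kink of height $4|\lambda/\alpha(t)|$. The kinks of \cite{CLCW} have $A_\pm=0$.

If $w$ is bounded on the real axis at some time, then so is $\int_y^{y+1}Q$. This fails in Case 1 with $c_1\neq0$ and in Cases 3 and 4, where $Q$ contains a nonzero multiple of $e^{2\kappa y}$. Hence every $x$-dependent meromorphic solution that is bounded on the real axis belongs to Case 2.

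\item[(3)] The coefficients allowed in Cases 3 and 4 are elementary. For constant $\kappa$, Eq.~(\ref{inv}) gives the Schwarzian derivative
\[
\{e^\theta,t\}=\left(\frac{\beta'}{\beta}\right)'-\frac12\left(\frac{\beta'}{\beta}\right)^2-\frac{\beta^2}{2}=-8\kappa^2\gamma.
\]
So Case 3 occurs exactly when $e^\theta$ is a M\"obius function of $e^{4\kappa^2\mu t}$, or of $t$ if $\mu=0$. For Case 4, put
\[
\Theta=T-\frac1{1+T}-2\log|1+T|.
\]
Then $\Theta'=2\kappa^2T^3/(1+T)^2$ and $\{\Theta,t\}=-2\kappa^4-16\kappa^4/(1+T)$. So Case 4 occurs exactly when $e^\theta$ is a M\"obius function of $\Theta$.

If we take $\kappa=-1$, $T=e^{2t}$, $e^\theta=\Theta+2$ and $y_0=i\pi$, we have
\begin{equation}
\alpha=\beta=\frac{2T^3}{(1+T)^2(\Theta+2)},\qquad
u=\frac2\alpha\left[\frac1{1+e^y}-\frac{e^{-y}}{1+T}\right],\qquad y=x-5t+\log(1+T).
\end{equation}
This solution is smooth for all real $x,t$. It combines a kink and an exponential whose relative weight changes with time. Case 4 cannot occur for constant coefficients, since its $\gamma$ is not constant.

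\item[(4)] If we take $\mu=n+\frac12$ and $c_1=0$ in Eq.~(\ref{case3}), where $n\ge0$ is an integer, we have
\begin{equation}\label{half}
u=\frac2\alpha\left[m+\kappa\left(\zeta+n+\frac12-\frac{\zeta}{B_n}\frac{dB_n}{d\zeta}\right)\right],\qquad
B_n=\sum_{j=0}^n\frac{(n+j)!}{2^j\,j!\,(n-j)!}\,\zeta^{n-j}.
\end{equation}
The zeros of $B_n$ are nonzero, and they are simple by the Bessel equation. So this is an Exp-function solution of degree $n+1$, and no trial function of fixed degree is sufficient. For constant coefficients it exists when $\alpha^2=(4n+2)|\beta|$. For example, $\alpha=\beta=10$ gives
\[
u=-\frac{\zeta^2(\zeta+1)}{5(\zeta^2+3\zeta+3)},\qquad\zeta=e^{7t-x}.
\]

No other member of Case 3 is rational in an exponential $e^{ky}$. If $w$ is, then so is $\zeta^2=(Q-\gamma)/\kappa^2$, which must be a constant times a power of $e^{ky}$. Hence $w$ has a convergent expansion in descending fractional powers of $\zeta$. The equation $w_y+w^2=\kappa^2(\zeta^2+\mu^2)$ has only two formal solutions of this kind, with leading terms $\mp\kappa\zeta$. They are the logarithmic derivatives of Hankel's series
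\[
\zeta^{-1/2}e^{\mp\zeta}\sum_{j\ge0}a_j(\pm\zeta)^{-j},\qquad a_0=1,\qquad a_{j+1}=\frac{4\mu^2-(2j+1)^2}{8(j+1)}\,a_j .
\]
This series converges only if it terminates, that is, if $2\mu$ is an odd integer. The sign can be absorbed in $y_0$.

Thus the Exp-function method, with any degree and with time-dependent parameters, yields nothing beyond Eqs.~(\ref{case1}), (\ref{case2}), (\ref{case4}) and (\ref{half}). Theorem~\ref{main} also excludes nonconstant elliptic solutions and meromorphic solutions describing a collision of kinks.

\item[(5)] Both nonlinear terms are needed. For $\beta\equiv0$ and constant $\alpha\neq0$, the Cole-Hopf transformation gives an infinite-dimensional set of meromorphic solutions. For $\alpha\equiv0$ and constant $\beta$, there are the solutions of Ablowitz and Zeppetella \cite{AZ} in Weierstrass functions. We do not classify these two degenerate equations. If $\alpha\beta$ has zeros, Theorem~\ref{main} applies on each interval where $\alpha\beta\neq0$.
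\end{enumerate}

\section{Conclusion}

All solutions of the variable-coefficient Burgers-Fisher equation that are meromorphic in $x$ are given by Eqs.~(\ref{case1})--(\ref{case4}), and nontrivial ones exist exactly under condition (\ref{crit}). The proof shows that all poles move together, derives a growth bound from the equation, and then balances growth exponents at generic real times.\par

Lemmas~\ref{time} and \ref{WV} do not depend on the equation, and may be useful for other nonintegrable evolution equations. The Fisher equation with variable $\beta(t)$ is a natural next problem. Its poles are double, and our argument that they move together does not apply.

\end{document}
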